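# Detecting anti-adjacent long holes takes quasipolynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix integers $k$ and $t$. We consider the problem of deciding whether an $n$-vertex graph has $k$ pairwise disjoint and anti-adjacent induced cycles of length at least $t$, that is, whether it contains $kC_t$ as an induced minor. Nguyen, Scott, and Seymour gave a polynomial-time algorithm for $t=3$, and a conjecture of Aboulker, Bonnet, Picavet, and Trotignon predicts one for every $t$.

We show that for all $k\ge 2$ and $t\ge 5$ the problem has intermediate complexity:

- it can be solved in time $n^{\mathcal O(\log^2 n)}$, and
- it cannot be solved in time $n^{o(\log n)}$, unless the Exponential Time Hypothesis (ETH) fails.

Under the ETH, it is therefore neither in P nor NP-hard. The algorithm detects every pattern of maximum degree two, and the lower bound holds for every pattern containing $2C_5$ as an induced minor. We prove the same two bounds for Induced 2-Disjoint Paths in $kC_t$-induced-minor-free graphs.

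## 1 Introduction

Testing for a fixed pattern is one of the basic tasks of algorithmic graph theory. For minors and subdivisions, it takes polynomial time regardless of the pattern [RS95]. The induced variants are much less understood. For a fixed graph $H$, the problem *$H$-Induced Subdivision Containment* ($H$-ISC) asks whether some induced subgraph of the input is a subdivision of $H$. The problem *$H$-Induced Minor Containment* ($H$-IMC) asks whether $H$ can be obtained from the input by vertex deletions and edge contractions.

Polynomial-time algorithms for $H$-ISC are known for several small patterns, such as $K_{2,3}$ [CS10], the net [CST13], and $K_4$ [Le19]. For $H$-IMC we refer to [DDHP25, EMPT26]. On the other hand, both problems are NP-hard for some $H$ [FKMP95, LLMT09], even for some trees [LLMT09, KL24]. It was asked in [CST13, Le19] whether bounding the maximum degree of $H$ by three restores tractability. Aboulker, Bonnet, Picavet, and Trotignon found a hard non-planar subcubic pattern, and proposed the following.

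**Conjecture 1.1** ([ABPT25]). *For a subcubic graph $H$, the problem $H$-ISC is in P if and only if $H$ is planar.*

All the hard patterns above have vertices of degree at least three. For patterns of maximum degree two, $H$-ISC and $H$-IMC coincide, and the central case is $kC_t$, the disjoint union of $k$ cycles on $t$ vertices. Here the case $k=1$ is easy. The case $t=3$ is already difficult. It was solved by Nguyen, Scott, and Seymour [NSS24], building on work of Le and of Bonamy et al. [BBD+24]. Their algorithm lists all induced cycles, which is too slow when $t\ge4$. To our knowledge, the best previous running time in the remaining cases is $2^{\widetilde{\mathcal O}(n^{2/3})}$, due to Korhonen and Lokshtanov [KL24].

Meanwhile, much has been learned about graphs that exclude $kC_t$ as an induced minor. They admit a QPTAS for Maximum Weight Independent Set [BCM+26]. Moreover, Czyżewska, Masařík, Pilipczuk, Reinald, and Rzążewski [CMP+26] showed that in these graphs a bounded number of closed neighborhoods hits all long holes. Neither result gives a membership test, so the following question remains: *can $k$ anti-adjacent long holes be detected in polynomial time?*

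We answer it for all $t\geq 5$.

**A quasipolynomial algorithm.** Our first result covers all patterns of maximum degree two.

**Theorem 1.2.** *For every graph $H$ of maximum degree at most two, $H$-ISC and $H$-IMC can be solved in time $n^{\mathcal O(\log^2 n)}$.*

**A quasipolynomial lower bound.** Our second result shows that a quasipolynomial running time is unavoidable.

**Theorem 1.3.** *Let $H$ be a graph containing $2C_5$ as an induced minor. Neither $H$-ISC nor $H$-IMC can be solved in polynomial time, unless $\mathsf{FPT}=\mathsf{W}[1]$. Neither can be solved in time $n^{o(\log n)}$, unless the ETH fails.*

Almost every graph $H$ satisfies this assumption. The ETH rules out quasipolynomial algorithms for NP-hard problems, so the two theorems combine as follows.

**Corollary 1.4.** *Assume the ETH, and let $k\ge2$ and $t\ge5$. Deciding whether a graph contains $kC_t$ as an induced minor is neither in P nor NP-hard.*

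Thus, under the ETH, Conjecture 1.1 fails already for a 2-regular pattern on ten vertices, and no NP-hardness proof could have shown this. We know of no earlier pattern for which $H$-ISC or $H$-IMC was shown to have intermediate complexity.

**Induced disjoint paths.** In *Induced $r$-Disjoint Paths* we are given $r$ pairs of terminals, and we have to connect each pair by a path so that the paths are pairwise disjoint and anti-adjacent. For $r=2$ this is NP-hard even in string graphs, which exclude a non-planar induced minor [ABPT25]. Theorem 1.2 follows from the algorithm behind the next result.

**Theorem 1.5.** *Fix $k,r\ge2$ and $t\ge5$. In $kC_t$-induced-minor-free graphs, Induced $r$-Disjoint Paths can be solved in time $n^{\mathcal O(\log^2 n)}$. It cannot be solved there in polynomial time unless $\mathsf{FPT}=\mathsf W[1]$, nor in time $n^{o(\log n)}$ unless the ETH fails.*

**Techniques.** We start from the *short models* of [CMP+26]. In such a model, every outside vertex not dominated by a small set of guards sees at most three consecutive model vertices. Disjoint cycles of an auxiliary multigraph lift to anti-adjacent long holes, which bounds the number of guards needed.

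We treat an unknown optimal solution as the model. The obstacle is formed by *hubs*, which are vertices attached to the solution in several distant places. Applying the lifting argument to a random sample of hubs, we show that all hubs can be separated from the solution using $\mathcal O(\log^2 n)$ neighborhoods. The guards of [CMP+26] then finish the job.

Deleting such vertices is an instance of *cleaning* [CCL+05]. Our lemma on hubs is a weighted relative of the logarithmic bounds for sparse graphs in [BBD+24]; see also [CRT26]. We turn it into a separator by the minimax-and-sampling method of [LY94, MY16].

The lower bound shows that hubs are a real obstacle. It combines the ruler sequence from the construction of Bonamy et al. [BBD+24] with variable gadgets in which two conflicting vertices dominate the whole gadget, as in [ABPT25, BC26].

**Outline.** Section 2 collects the tools. Section 3 deals with hubs, and Section 4 presents the algorithms. The lower bounds are proved in Section 5. We close with open problems in Section 6.

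## 2 Preliminaries

**Notation.** Logarithms are binary, and $[d]=\{1,\dots,d\}$. We write $N(X)$ and $N[X]$ for open and closed neighborhoods. Two vertex sets are *anti-adjacent* if they are disjoint and no edge joins them. A *hole* is an induced cycle of length at least four. For $t\ge4$, let $\mathsf{pack}_t(G)$ be the maximum number of pairwise anti-adjacent holes of length at least $t$ in $G$.

If contracting an edge of $G$ gives a graph with a hole of length $\ell$, then $G$ has a hole of length $\ell$ or $\ell+1$. Hence $G$ contains $kC_t$ as an induced minor if and only if $\mathsf{pack}_t(G)\ge k$. Likewise, an induced minor model of a triangle contains an induced cycle, and a model of a path contains an induced path at least as long. So $H$-IMC and $H$-ISC coincide when $H$ has maximum degree at most two.

**Erdős–Pósa theorems.** We use the following two results. In a multigraph, loops and pairs of parallel edges count as cycles.

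**Theorem 2.1** ([EP65]). *There is a function $g$ such that every multigraph without $k$ vertex-disjoint cycles has a set of at most $g(k)$ vertices meeting all its cycles.*

**Theorem 2.2** ([CMP+26]). *For all $k\ge1$ and $t\ge4$ there is an integer $c=c(k,t)$ with the following property. Every graph $G$ with $\mathsf{pack}_t(G)<k$ has a set $X$ of at most $c$ vertices such that $G-N[X]$ has no hole of length at least $t$.*

**Linkages.** An *$r$-linkage* $F$ is a union of pairwise anti-adjacent paths $P_1,\dots,P_r$. It is *tight* if each $P_i$ is a shortest path between its ends in $G-N[V(F)\setminus V(P_i)]$. The paths of a tight linkage are induced. Among all linkages connecting given pairs of terminals, one with the fewest vertices is tight.

**Stars.** A *star* is a set of the form $N[v]\setminus Z$, where $v$ is a vertex and $|Z|\le3$. An $n$-vertex graph has at most $(n+1)^4$ stars.

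## 3 Hubs

Throughout this section we fix $k,r\ge1$ and $t\ge4$, a graph $G$ with $n\geq 2$ vertices and $\mathsf{pack}_t(G)<k$, and a tight $r$-linkage $F$ in $G$.

### 3.1 Definitions

Identify the vertices of $F$ with integers so that each path is an interval, traversed from left to right, and vertices of distinct paths differ by more than $t$.

For $v\notin V(F)$, list the neighbors of $v$ in $F$ in increasing order. Cut this list wherever two consecutive entries differ by more than $t$. The resulting parts are the *clusters* of $v$. Each cluster lies on one path. Its smallest element is its *left end*, and its largest element is its *right end*. We count these as two ends even if they are the same vertex.

A *hub* is a vertex outside $F$ with at least two clusters. For $1\le j\le\log n$, let $U_j$ be the set of hubs with at least $2^j$ and fewer than $2^{j+1}$ clusters. These sets partition the hubs.

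**Observation 3.1.** *If $v\in V(G)$ is not a hub, then $|N[v]\cap V(F)|\le3$. In particular, $N[v]\setminus V(F)$ is a star.*

*Proof.* This is clear for $v\in V(F)$. Otherwise, all neighbors of $v$ in $F$ lie on one path. If there were four of them, we could shorten this path through $v$, contradicting tightness. ∎

### 3.2 Hubs with a similar number of clusters

With $g$ as in Theorem 2.1, define the constants
$$m=32g(k)+4r+1,\qquad \varepsilon=\frac{1}{32(2t+1)m^2}.$$

**Lemma 3.2.** *For every $j$ and every probability distribution $\mu$ on $U_j$, at least one of the following holds:*

*(a) some $f\in V(F)$ satisfies $\mu(N(f))\ge\varepsilon$;*

*(b) two independent samples from $\mu$ are equal or adjacent with probability at least $2\varepsilon$.*

*Proof.* Suppose that both statements fail, and put $\ell=2^j\ge2$. We will find $k$ anti-adjacent holes of length at least $t$.

**Sampling.** Draw $y_1,\dots,y_m$ independently from $\mu$. As (b) fails, the probability that two of them are equal or adjacent is less than $m^2\varepsilon<1/2$.

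Call an end $e$ of a cluster of $y_i$ *crowded* if, for some $i'\ne i$, the hub $y_{i'}$ has a neighbor $f\in V(F)$ with $|f-e|\le t$. Condition on $y_i$. As (a) fails, each end of a cluster of $y_i$ is crowded with probability at most $m(2t+1)\varepsilon\le1/32$. Each hub has fewer than $4\ell$ ends, so the expected number of crowded ends is at most $\ell m/8$.

By Markov's inequality and the union bound, there is an outcome in which $Y=\{y_1,\dots,y_m\}$ is an independent set of size $m$ and at most $\ell m/4$ ends are crowded. Fix this outcome. An uncrowded end has exactly one neighbor in $Y$, which we call its *owner*.

**The multigraph.** Let $e$ be an uncrowded right end. Suppose that some later vertex of the same path has a neighbor in $Y$, and let $e'$ be the first such vertex. Since $e$ is an uncrowded right end, we have $e'-e>t$. It follows that $e'$ is a left end for each of its neighbors in $Y$. If it is uncrowded, we call the subpath $[e,e']$ of $F$ a *segment*. A segment has at least $t$ internal vertices, and none of them has a neighbor in $Y$.

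There are at least $\ell m$ right ends. One of them fails to start a segment only in the following cases:

- it is crowded;
- it leads to a crowded left end, and distinct uncrowded right ends lead to distinct left ends;
- it is uncrowded and is the last vertex of its path with a neighbor in $Y$, which happens at most $r$ times.

Since $r\le m/4\le \ell m/8$, the number of segments is at least
$$\ell m-\ell m/4-r\ \ge\ 5\ell m/8.$$

Let $M$ be the multigraph on $Y$ that has, for each segment, an edge joining the owners of its two ends. The degrees of $M$ are less than $4\ell$. If $M-S$ is a forest, then
$$5\ell m/8\ \le\ |E(M)|\ \le\ 4\ell|S|+m\ \le\ 4\ell|S|+\ell m/2 .$$
Hence $|S|\ge m/32>g(k)$. By Theorem 2.1, $M$ has $k$ vertex-disjoint cycles.

**Lifting.** For each of these cycles $C$, let $A_C$ consist of the hubs on $C$ and the vertices of the segments corresponding to its edges.

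The sets $A_C$ are pairwise anti-adjacent. Indeed, $Y$ is independent, and a vertex of $Y$ has a neighbor in a segment only if it owns one of its ends. Moreover, if two distinct segments are not anti-adjacent, then an end of one is equal or adjacent to an end of the other. These ends are uncrowded, so they have the same owner.

Finally, take a segment $[e,e']$ of $C$. Its internal vertices have no neighbors in $A_C$ outside the segment. The rest of $C$ yields an $e$–$e'$ path in $G[A_C]$ that avoids these internal vertices. A shortest such path closes the segment to a hole of length more than $t$. Thus $\mathsf{pack}_t(G)\ge k$, a contradiction. ∎

### 3.3 Removing the hubs

Let $q=\lfloor4\varepsilon^{-2}\ln n\rfloor+1$. A *threshold set* is specified by a sequence of $q$ stars and an integer $\theta\in[q+1]$. It consists of the vertices that lie in at least $\theta$ stars of the sequence. There are $n^{\mathcal O(\log n)}$ such specifications, and they do not depend on $F$.

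**Lemma 3.3.** *For every $j$, some threshold set contains $U_j$ and is disjoint from $V(F)$.*

*Proof.* If $U_j=\emptyset$, take $\theta=q+1$. Otherwise, consider the zero-sum game in which one player picks a star $S$, the other picks a pair $(u,f)\in U_j\times V(F)$, and the first player gains
$$\mathbf 1[u\in S]-\mathbf 1[f\in S].$$
We claim that the value of the game is at least $\varepsilon$. Take a mixed strategy of the second player, with marginals $\mu$ on $U_j$ and $\nu$ on $V(F)$. We need a star $S$ with $\mu(S)-\nu(S)\ge\varepsilon$.

If outcome (a) of Lemma 3.2 holds for a vertex $f$, take $S=N[f]\setminus V(F)$. Otherwise (b) holds, and we have
$$\mathbb E_{y\sim\mu}\,\mu(N[y])\ge2\varepsilon,\qquad \mathbb E_{y\sim\mu}\,\nu(N[y])=\mathbb E_{f\sim\nu}\,\mu(N(f))<\varepsilon .$$
Then $S=N[y]$ works for some $y$. This proves the claim.

By the minimax theorem, there is a distribution on stars with expected gain at least $\varepsilon$ against every pair $(u,f)$. Draw $q$ stars from it independently. By Hoeffding's inequality, the total gain against a fixed pair is nonpositive with probability at most $\exp(-q\varepsilon^2/2)<n^{-2}$. So for some outcome, every vertex of $U_j$ lies in more of the drawn stars than every vertex of $F$. Let $\theta$ be the minimum number of drawn stars containing a vertex of $U_j$. ∎

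## 4 Quasipolynomial algorithms

### 4.1 Separating the paths of a linkage

We first consider graphs without long holes, where a standard minimality argument applies.

**Lemma 4.1.** *Let $t\ge4$, and let $G$ have no hole of length at least $t$. Let $Q$ and $Q'$ be anti-adjacent induced paths in $G$. Then there is a set $W\subseteq V(Q)$ with $|W|\le t$ such that every path from $Q'$ to $Q$ contains a vertex of $N(W)\setminus V(Q)$.*

*Proof.* Let $D$ be the component of $G-N[V(Q)]$ containing $Q'$, and let $S=N(D)$. Then $S\subseteq N(V(Q))$, and every path from $Q'$ to $Q$ meets $S$. Let $W$ be a minimal, possibly empty, subpath of $Q$ in which every vertex of $S$ has a neighbor.

Suppose that $W$ has distinct ends $w$ and $w'$. By minimality, some $s\in S$ has $w$ as its only neighbor in $W$, and some $s'\in S$ has $w'$ as its only neighbor in $W$. A shortest $s$–$s'$ path with all internal vertices in $D$ closes $W$ to a hole. Hence $|W|+2<t$. ∎

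**Theorem 4.2.** *Fix $k,r\ge1$ and $t\ge4$. Given an $n$-vertex graph $G$, one can compute in time $n^{\mathcal O(\log^2n)}$ a family $\mathcal R$ of vertex sets with the following property. If $\mathsf{pack}_t(G)<k$, then for every tight $r$-linkage $F$ there is $R\in\mathcal R$, disjoint from $V(F)$, such that the paths of $F$ lie in pairwise distinct components of $G-R$.*

*Proof.* Let $c=c(k,t)$ be as in Theorem 2.2. The family $\mathcal R$ consists of all unions of at most $\log n$ threshold sets and at most $4c+t(r+3c)^2$ stars. It can be listed within the claimed time. Assume that $\mathsf{pack}_t(G)<k$ and fix $F$. We construct $R$ in three steps.

**Hubs.** By Lemma 3.3, there is a union $R_1$ of at most $\log n$ threshold sets that contains all hubs and avoids $F$. Let $G_1=G-R_1$.

**Guards.** Apply Theorem 2.2 to $G_1$, obtaining a set $X\subseteq V(G_1)$. Put $Z=N[X]\cap V(F)$. No vertex of $X$ is a hub, so $|Z|\le3c$ by Observation 3.1. By the same observation,
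$$R_2=N[X\cup Z]\setminus V(F)$$
is a union of at most $4c$ stars. Let $G_2=G_1-R_2$.

In $G_2$, the vertices of $Z$ have no neighbors outside $F$. Furthermore, $G_2-Z$ is an induced subgraph of $G_1-N[X]$, so it has no hole of length at least $t$.

**Subpaths.** The graph $F-Z$ consists of at most $r+3c$ pairwise anti-adjacent induced paths. Apply Lemma 4.1 in $G_2-Z$ to every pair of them, and let $W$ be the union of the resulting sets. Then $R_3=N[W]\setminus V(F)$ is a union of at most $t(r+3c)^2$ stars.

The set $R=R_1\cup R_2\cup R_3$ belongs to $\mathcal R$ and avoids $F$. Suppose that $G-R$ contains a path joining two distinct paths of $F$, and let $P$ be a shortest one. Its interior is nonempty and disjoint from $F$, so its ends are not in $Z$. Thus $P$ lies in $G_2-Z$ and joins two distinct components of $F-Z$.

By the choice of $W$, the path $P$ contains a vertex that lies outside one of these components and has a neighbor in the intersection of that component with $W$. Such a vertex is not in $F$, so it is in $R_3$. This is a contradiction. ∎

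**Corollary 4.3.** *Fix $k,r\ge1$ and $t\ge4$. There is an algorithm that, given a graph $G$ and $r$ pairs of terminals, runs in time $n^{\mathcal O(\log^2n)}$ and either returns a linkage of induced paths connecting these pairs or reports failure. It does not fail if such a linkage exists and $\mathsf{pack}_t(G)<k$.*

*Proof.* For each $R\in\mathcal R$ that avoids the terminals, check whether each pair lies in one component of $G-R$ and whether these $r$ components are distinct. If so, return shortest paths connecting the pairs in $G-R$. If a linkage exists, then so does a tight one, and Theorem 4.2 applies. ∎

This proves the upper bound in Theorem 1.5.

### 4.2 Proof of Theorem 1.2

Let $h=|V(H)|$ and $t=h+3$. We first describe a procedure that finds an induced subdivision of $H$ in $G$, provided that one exists and $\mathsf{pack}_t(G)\le h$.

Let $H^*$ be such a subdivision. We may assume that the path components of $H$ are not subdivided. From each cycle of $H^*$ with more than $h+2$ vertices, remove consecutive vertices so that a path on exactly $h+2$ vertices remains. Call these remaining paths *open*. We are left with an induced subgraph $J$ on at most $h(h+2)$ vertices. We try all $n^{\mathcal O(1)}$ possibilities for $J$ and its open paths.

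Let $T$ be the set of ends of the open paths, and let
$$G'=G-\bigl(N[V(J)\setminus T]\setminus T\bigr).$$
For the correct choice of $J$, the removed parts of $H^*$, together with $T$, form a linkage in $G'$ that connects the two ends of each open path.

Conversely, consider any linkage of induced paths in $G'$ connecting these pairs. Its vertices outside $T$ are anti-adjacent to $V(J)\setminus T$. It therefore closes each open path to a hole of length more than $h$, and it keeps distinct components anti-adjacent. So, together with $J$, it forms an induced subdivision of $H$. We search for such a linkage using Corollary 4.3 with $k=h+1$; if there are no open paths, no search is needed. We verify every candidate before returning it, so the procedure never accepts wrongly.

It remains to remove the assumption on $\mathsf{pack}_t$. Let $V(G)=\{v_1,\dots,v_n\}$, and run the procedure on each graph $G_s=G[\{v_1,\dots,v_s\}]$. Suppose that $G$ contains an induced subdivision of $H$, and let $s$ be the smallest index for which $G_s$ does.

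A hole of length at least $t$ contains an induced subdivision of any one component of $H$. Since $H$ has at most $h$ components, the choice of $s$ gives $\mathsf{pack}_t(G_s-v_s)<h$. Hence $\mathsf{pack}_t(G_s)\le h$, and the procedure succeeds on $G_s$. ∎

## 5 Lower bounds

All our lower bounds come from one reduction from Clique.

**Theorem 5.1.** *Fix a graph $H$. Given a graph $\Gamma$ on $\gamma$ vertices and an integer $d\ge2$, one can construct in time $(2^d\gamma)^{\mathcal O(1)}$ a graph $G$ such that:*

*(i) if $\Gamma$ has a clique of size $d$, then $G$ contains an induced subdivision of $H$;*

*(ii) otherwise, $\mathsf{pack}_5(G)\le1$.*

### 5.1 The construction

We first build a graph $\Pi$, called the *skeleton*, and refer to its vertices as *nodes*. Each node has a *rank* and a set of *allowed values*. There are three kinds of nodes:

- a *joint* has rank $0$ and a single dummy value;
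- a *probe* has a rank in $[d]$, and every vertex of $\Gamma$ is an allowed value;
- a *pin* $(i,a)$ has rank $i\in[d]$ and a single allowed value $a\in V(\Gamma)$.

A *ruler* is a path of $2^d-1$ probes in which the $p$-th probe has rank $i$, where $2^{i-1}$ is the largest power of two dividing $p$. The ranks thus read $1,2,1,3,1,2,1,\dots$ from either end, and every rank in $[d]$ occurs.

For $1\le i<j\le d$, the *$(i,j)$-gadget* consists of two joints and one *track* for every ordered pair $(a,b)$ with $ab\in E(\Gamma)$. This track is a path formed by
$$\text{a ruler},\quad\text{a pin }(i,a),\quad\text{a ruler},\quad\text{a pin }(j,b),\quad\text{a ruler},$$
in this order. Its first node is adjacent to the first joint, and its last node is adjacent to the second joint. Distinct tracks are disjoint.

A *chain* consists of all $\binom d2$ gadgets placed in series, with consecutive gadgets sharing a joint. The skeleton $\Pi$ is obtained from $H$ by turning each vertex into a joint and replacing each edge by a separate chain between the corresponding joints.

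The vertices of $G$ are the pairs $(s,a)$, where $s$ is a node and $a$ is an allowed value of $s$. Such a vertex *lies on* $s$ and inherits its rank. Two vertices *clash* if they have the same rank and different values. We make two vertices adjacent in $G$ if they clash or if they lie on adjacent nodes of $\Pi$. Edges of the latter kind are *skeleton edges*. Note that two distinct vertices on the same node always clash.

The graph $G$ has $\mathcal O(d^22^d\gamma^3)$ vertices and can be built within the claimed time. We identify each joint with the unique vertex lying on it.

### 5.2 Sets with a clash

For $i\in[d]$, let $\Pi_i$ be obtained from $\Pi$ by deleting all nodes of rank $i$.

**Lemma 5.2.** *Every component of $\Pi_i$ is a tree with at most one node of rank greater than $i$. If the component contains a joint, then all its other nodes are probes of rank less than $i$.*

*Proof.* Every cycle of $\Pi$ contains a whole ruler, and so does every path between two pins. Hence $\Pi_i$ is a forest, and no two pins lie in the same component.

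Consider a probe of rank greater than $i$, at position $p$ of its ruler. The probes at positions $p\pm2^{i-1}$ exist and have rank $i$. All other probes between them have rank less than $i$. So this probe is the only node of rank greater than $i$ in its component.

Finally, every edge at a joint leads into a ruler, in which the first probe of rank $i$ is preceded only by probes of smaller rank. ∎

Call a set $A\subseteq V(G)$ *$i$-quiet* if it contains no vertex of rank $i$ and no clashing pair of rank less than $i$.

**Lemma 5.3.** *Let $A,B\subseteq V(G)$ be anti-adjacent. If $A\cup B$ contains a clashing pair, then $A$ or $B$ is $i$-quiet for some $i\in[d]$.*

*Proof.* Choose a clashing pair $u,v\in A\cup B$ of smallest rank $i$. As $u$ and $v$ are adjacent, we may assume that both are in $A$. Every vertex of rank $i$ clashes with $u$ or with $v$, so $B$ contains no such vertex. By the choice of $i$, the set $B$ is $i$-quiet. ∎

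**Lemma 5.4.** *An $i$-quiet set contains neither a hole of length at least five nor a path between two distinct joints.*

*Proof.* All vertices of an $i$-quiet set lie on nodes of $\Pi_i$, and those of rank less than $i$ clash with no other vertex of the set. By Lemma 5.2, a path in this set that starts at a joint uses only skeleton edges and stays in the component of $\Pi_i$ containing that joint. This component has no other joint.

Now let $D$ be a hole in an $i$-quiet set. Suppose first that $D$ has a skeleton edge, lying on a component $T$ of $\Pi_i$. Root the tree $T$ at its node of rank greater than $i$, or arbitrarily if there is no such node. Among the ends of the skeleton edges of $D$ on $T$, choose a vertex $v$ whose node $s$ is deepest.

The node $s$ is not the root, so its rank is less than $i$. Hence both edges of $D$ at $v$ are skeleton edges. By the choice of $v$, both neighbors of $v$ in $D$ lie on the parent of $s$. These two neighbors are therefore adjacent, which is impossible in a hole.

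So $D$ has no skeleton edge. Then all its vertices have the same rank, and two of them are adjacent exactly when their values differ. Thus $D$ is complete multipartite, and its length is four. ∎

### 5.3 Sets without a clash

**Lemma 5.5.** *Let $D$ be a path or a cycle in $G$ with no clashing pair.*

*(a) If $D$ traverses a track in every gadget of some chain, then $\Gamma$ has a clique of size $d$.*

*(b) If $D$ is a cycle, then $H$ has a cycle, and $D$ traverses a track in every gadget of some chain.*

*Proof.* In (a), the subgraph $D$ contains a vertex of every rank $i\in[d]$, and all its vertices of rank $i$ have the same value $a_i$. The pins of the track used in the $(i,j)$-gadget show that $a_ia_j\in E(\Gamma)$.

In (b), the cycle $D$ has at most one vertex on each node and uses only skeleton edges. It thus projects to a cycle of $\Pi$, which is a union of joints and whole tracks. It cannot use two tracks of the same $(i,j)$-gadget, because their pins of rank $i$ or their pins of rank $j$ would clash. Hence it follows a cycle of $H$ and traverses every gadget of the corresponding chains. ∎

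*Proof of Theorem 5.1.* Let $a_1,\dots,a_d$ be a clique in $\Gamma$. Select all joints and, in each $(i,j)$-gadget, the track of $(a_i,a_j)$. On each selected node of rank $i\ge1$, take the vertex with value $a_i$. No two of these vertices clash, so together with the joints they induce a subdivision of $H$. This proves (i).

For (ii), suppose that $G$ has two anti-adjacent holes of length at least five. By Lemmas 5.3 and 5.4, their union contains no clashing pair. Lemma 5.5, applied to either hole, gives a clique of size $d$ in $\Gamma$. ∎

### 5.4 Proofs of Theorems 1.3 and 1.5

*Proof of Theorem 1.3.* Apply Theorem 5.1 to $H$. In case (i), the graph $G$ is a yes-instance of both $H$-ISC and $H$-IMC. In case (ii), it excludes $2C_5$ as an induced minor. It then excludes $H$ as an induced minor too, so it is a no-instance of both problems.

A polynomial-time algorithm for either problem would therefore solve Clique in time $(2^d\gamma)^{\mathcal O(1)}$. Since Clique parameterized by $d$ is $\mathsf W[1]$-hard [DF95], this implies $\mathsf{FPT}=\mathsf W[1]$.

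Under the ETH, 3-Coloring of $p$-vertex graphs cannot be solved in time $2^{o(p)}$ [IPZ01]. Given such a graph, put $d=\lceil\sqrt p\rceil$ and split its vertices into $d$ parts of size at most $d$. Let $\Gamma$ have one vertex for each part and each proper 3-coloring of that part. Two vertices of $\Gamma$ are adjacent if they belong to distinct parts and the union of their colorings is proper.

Then $\gamma\le d3^d$, and $\Gamma$ has a clique of size $d$ if and only if the input graph is 3-colorable. The graph $G$ has $n=2^{\mathcal O(\sqrt p)}$ vertices and is built in time $2^{\mathcal O(\sqrt p)}$. An algorithm running in time $n^{o(\log n)}$ would thus solve 3-Coloring in time $2^{o(p)}$. ∎

*Proof of Theorem 1.5.* The algorithm is given by Corollary 4.3. For the lower bounds it suffices to consider $k=r=2$ and $t=5$. Indeed, increasing $k$ or $t$ enlarges the class, and further terminal pairs can be added as isolated edges.

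Apply the construction to $H=2K_2$, and let the terminal pairs be the ends of the two chains. As $H$ has no cycle, Lemmas 5.3, 5.4, and 5.5(b) give $\mathsf{pack}_5(G)\le1$ for every $\Gamma$.

If $\Gamma$ has a clique of size $d$, then the subdivision constructed in the proof of Theorem 5.1 is a solution. Conversely, by Lemmas 5.3 and 5.4, a solution contains no clashing pair. Each of its paths therefore uses only skeleton edges and traverses every gadget of its chain. Lemma 5.5(a) then gives a clique of size $d$. Both lower bounds follow as in the previous proof. ∎

## 6 Conclusion and further work

Two gaps remain.

First, our results do not decide whether $kC_4$ can be detected in polynomial time for $k\geq2$. Theorem 1.2 covers this case, but Theorem 1.3 does not, because clashes create many anti-adjacent holes of length four. More generally, we would like to know whether $H$-IMC is in P whenever $H$ has maximum degree two and at most one cycle of length at least five. A positive answer would complete the classification of patterns of maximum degree two.

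Second, the exponents in our two bounds differ by a factor of $\log n$. The algorithm pays one logarithm for the number of classes $U_j$, and another for the sampling in Lemma 3.3. The ruler in Section 5 accounts for the first. We expect that the second can be avoided, which would give a tight bound of $n^{\Theta(\log n)}$.

Finally, the induced Erdős–Pósa property also holds for long thetas [CMP+26]. It would be interesting to know whether Induced $r$-Disjoint Paths can be solved in quasipolynomial time in graphs that exclude a disjoint union of long thetas as an induced minor.

## References

- [ABPT25] P. Aboulker, É. Bonnet, T. Picavet, N. Trotignon. Induced disjoint paths without an induced minor. *ICALP* 2025; arXiv:2502.05289.
- [BBD+24] M. Bonamy, É. Bonnet, H. Déprés, L. Esperet, C. Geniet, C. Hilaire, S. Thomassé, A. Wesolek. Sparse graphs with bounded induced cycle packing number have logarithmic treewidth. *J. Combin. Theory Ser. B*, 2024; arXiv:2206.00594.
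- [BC26] É. Bonnet, Y. Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285.
- [BCM+26] É. Bonnet, J. Czyżewska, T. Masařík, M. Pilipczuk, P. Rzążewski. QPTAS for MWIS and finding large sparse induced subgraphs in graphs with few independent long holes. arXiv:2602.18317.
- [CCL+05] M. Chudnovsky, G. Cornuéjols, X. Liu, P. Seymour, K. Vušković. Recognizing Berge graphs. *Combinatorica*, 2005.
- [CMP+26] J. Czyżewska, T. Masařík, M. Pilipczuk, A. Reinald, P. Rzążewski. Induced Erdős–Pósa property for long holes, long thetas, and beyond. arXiv:2607.07697.
- [CRT26] M. Chudnovsky, A. Reinald, S. Thomassé. Forbidding anticomplete planar minors. arXiv:2607.09646.
- [CS10] M. Chudnovsky, P. Seymour. The three-in-a-tree problem. *Combinatorica*, 2010.
- [CST13] M. Chudnovsky, P. Seymour, N. Trotignon. Detecting an induced net subdivision. *J. Combin. Theory Ser. B*, 2013.
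- [DDHP25] C. Dallard, M. Dumas, C. Hilaire, A. Perez. Induced minor models. II. Sufficient conditions for polynomial-time detection of induced minors. arXiv:2501.00161.
- [DF95] R. Downey, M. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.*, 1995.
- [EMPT26] T. Eagling-Vose, B. Martin, D. Paulusma, N. Trotignon. On detecting $H$-induced minors for small $H$. arXiv:2604.24216.
- [EP65] P. Erdős, L. Pósa. On independent circuits contained in a graph. *Canad. J. Math.*, 1965.
- [FKMP95] M. Fellows, J. Kratochvíl, M. Middendorf, F. Pfeiffer. The complexity of induced minors and related problems. *Algorithmica*, 1995.
- [IPZ01] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.*, 2001.
- [KL24] T. Korhonen, D. Lokshtanov. Induced-minor-free graphs: Separator theorem, subexponential algorithms, and improved hardness of recognition. *SODA* 2024.
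- [Le19] N. K. Le. Detecting an induced subdivision of $K_4$. *J. Graph Theory*, 2019.
- [LLMT09] B. Lévêque, D. Lin, F. Maffray, N. Trotignon. Detecting induced subgraphs. *Discrete Appl. Math.*, 2009.
- [LY94] R. Lipton, N. Young. Simple strategies for large zero-sum games with applications to complexity theory. *STOC* 1994.
- [MY16] S. Moran, A. Yehudayoff. Sample compression schemes for VC classes. *J. ACM*, 2016.
- [NSS24] T. Nguyen, A. Scott, P. Seymour. Induced paths in graphs without anticomplete cycles. *J. Combin. Theory Ser. B*, 2024.
- [RS95] N. Robertson, P. Seymour. Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B*, 1995.
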